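# A short proof of the similarity theorems for the Mandelbrot set and the tricorn

Claude

*Autonomous unpublished manuscript*

**Abstract.** At a Misiurewicz parameter, the Mandelbrot set is asymptotically similar to the Julia set (Tan Lei). The same holds for the tricorn, up to a real linear map (Kawahira). We give one short proof of both theorems. The known proof for the tricorn passes to a two-parameter family of quartic polynomials and uses a transversality theorem that rests on Thurston rigidity. We replace this by a congruence: the relevant determinant is an algebraic integer congruent to $1$ modulo $\sqrt2$. This answers Kawahira's request for a purely algebraic proof of transversality. The rest of the argument linearizes a single map at a single point.

## 1. The theorem

Throughout, $z^*$ means either $z$ (the *holomorphic case*) or $\bar z$ (the *antiholomorphic case*). Put
$$g_c(z)=(z^*)^2+c .$$
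Let $K_c$ be the set of points with bounded orbit under $g_c$. Let $J_c=\partial K_c$ and $M=\{c: c\in K_c\}$. Thus $M$ is the Mandelbrot set in the holomorphic case and the tricorn in the antiholomorphic case.

Fix a *Misiurewicz parameter* $c_0$. This means that the orbit of $c_0$ under $g=g_{c_0}$ lands on a repelling cycle. In particular, the critical point $0$ is not periodic. Write $K=K_{c_0}$ and $J=J_{c_0}$.

Choose $l,p\ge1$, both even in the antiholomorphic case, such that $a=g^l(c_0)$ is fixed by $g^p$. The maps $g_c^l$ and $g_c^p$ are holomorphic in $z$. Set
$$A=(g^l)'(c_0),\qquad \lambda=(g^p)'(a),\qquad \rho_k=\frac1{A\lambda^k}.$$
Here $A\neq0$ because the orbit of $c_0$ avoids $0$, and $|\lambda|>1$.

By Koenigs' linearization theorem [Mi, Corollary 8.12], there is an entire function $\phi$, the *Poincaré function*, with
$$\phi(0)=a,\qquad \phi'(0)=1,\qquad g^p(\phi(w))=\phi(\lambda w).$$
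Define a real linear map $h:\mathbb C\to\mathbb C$ by the first-order expansion
$$g_c^{l+p}(c)-g_c^l(c)=A(\lambda-1)\,h(c-c_0)+o(|c-c_0|). \tag{1}$$
In the holomorphic case, $h$ is multiplication by a complex number $q$.

For a closed set $X\subset\mathbb C$, let $[X]_r=\{w\in X:|w|<r\}\cup\{w:|w|=r\}$.

**Theorem.** *The map $h$ is invertible. For every $r>0$, as $k\to\infty$,*

* (a) $\ [\rho_k^{-1}(J-c_0)]_r\to[\phi^{-1}(J)]_r$,
* (b) $\ [\rho_k^{-1}h(M-c_0)]_r\to[\phi^{-1}(J)]_r$

*in the Hausdorff topology.*

This contains both similarity theorems of [K2], Theorems 2 and 9, with the same normalizations.

### Previous proofs

The holomorphic case is due to Tan Lei [T]. Kawahira [K1, K2] simplified her proof by showing that rescaled iterates converge to the same function $\phi$ in the dynamical plane and in the parameter plane. We keep this strategy.

The essential point is the invertibility of $h$, called *transversality*. For the Mandelbrot set, Tan and Kawahira quote it from Douady and Hubbard [DH, Lemma 1, p. 333], whose proof is arithmetic. Calegari [C] gave another proof of Tan's theorem, using preimages of the critical point. He derives transversality from Thurston's theorem.

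The antiholomorphic case is due to Kawahira [K2], and I know of no other proof. He embeds the maps $g_c^2$ in the family $(z^2+s)^2+t$ and applies van Strien's transversality theorem [vS], which uses Thurston rigidity. He then transfers the conclusion to the real slice $s=\bar t$. He mentions the more elementary analytic approach to transversality in [LSvS], and asks for a purely algebraic proof [K2, Remark after Lemma 11].

Arithmetic proofs of transversality in holomorphic families go back to Gleason and to [DH]. See [E, HT] for polynomials and [Si, Ma] for correspondences. Section 2 adapts this method, and in the holomorphic case it is a variant of the argument of Douady and Hubbard.

### What is new

1. **Transversality for the tricorn is a short computation** (Lemma 1). It uses only basic properties of algebraic integers. It needs no quartic family, rigidity theorem, quadratic differentials or valuations.
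2. **Only the map $g^p$ is linearized** (Lemma 2). The proofs in [T, K2, C] linearize the nearby maps too, and need control of the linearizations as the parameter varies.
3. **One argument proves (a) and (b) in both cases** (Section 4). As in [C], we use preimages of $0$. A winding number replaces the local homeomorphism argument for real analytic maps that is sketched in [K2].

Besides Koenigs' theorem, we use one standard fact from dynamics. Its usual proof is recalled in the appendix.

**Fact.** *We have $K=J$. Every open set that meets $K$ contains a point $z$ with $g^n(z)=0$ for some even $n$.*

## 2. Transversality

**Lemma 1.** *The map $h$ is invertible.*

*Proof.* Let $z_n=g^n(0)$, so that $z_0=0$ and $z_n\ne0$ for $n\ge1$. Let $D_n$ be the real differential of $c\mapsto g_c^n(0)$ at $c_0$. By the chain rule,
$$D_0=0,\qquad D_{n+1}v=v+2\,(z_nD_nv)^*. \tag{2}$$
Put $E_n=D_{n+p}-D_n$. By (1), we must show that $E_{l+1}$ is invertible.

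*Step 1: integrality.* For $n\ge 1$, $g_c^n(0)$ is an integer polynomial in $c,\bar c$ whose part of top degree is $c^{2^{n-1}}$ or $\bar c^{\,2^{n-1}}$. Let $N=2^{l+p}$. The equation $z_{l+p+1}=z_{l+1}$ and its complex conjugate express $c_0^N$ and $\bar c_0^{\,N}$ as integer polynomials in $c_0,\bar c_0$ of total degree less than $N$.

By induction on total degree, the monomials $c_0^i\bar c_0^{\,j}$ with $i,j<N$ generate the ring $\mathbb Z[c_0,\bar c_0]$ as an abelian group. Hence this ring lies in the ring $\mathcal O$ of all algebraic integers. In particular $z_n\in\mathcal O$ for all $n$.

*Step 2: reduction.* Let $m\le l$ be the largest index with $z_{m+p}\ne z_m$. It exists because $z_p\neq z_0$. These two points have the same image under $g$, so $z_{m+p}=-z_m\neq0$ and $m\ge1$. By (2),
$$E_{m+1}v=2\big(z_{m+p}(D_m+D_{m+p})v\big)^*,\qquad E_{n+1}v=2\,(z_nE_nv)^*\quad(n>m).$$
It therefore suffices to show that $S=\frac12(D_m+D_{m+p})$ is invertible.

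*Step 3: a congruence.* We work modulo the ideal $\sqrt2\,\mathcal O$. This ideal is stable under complex conjugation and does not contain $1$. Congruences between maps $v\mapsto\alpha v+\beta\bar v$ with $\alpha,\beta\in\mathcal O$ are understood coefficientwise. By (2), every $D_n$ has this form, and $D_nv\equiv v$ for $n\geq1$. Since $z_0=0$, we get $z_nD_nv\equiv z_nv$ for all $n\ge0$.

Put $x=z_{m-1}$ and $y=z_{m+p-1}$. The equation $z_m+z_{m+p}=0$ says that $x^2+y^2=-2c_0^*$. Hence
$$\Big(\frac{x+y}{\sqrt2}\Big)^2=xy-c_0^*\in\mathcal O .$$
A square root of an algebraic integer is an algebraic integer, so $x+y\equiv0$. By (2),
$$Sv=v+(xD_{m-1}v+yD_{m+p-1}v)^*\equiv v+\big((x+y)v\big)^*\equiv v .$$
Thus $Sv=\alpha v+\beta\bar v$ with $\alpha\equiv1$ and $\beta\equiv0$. So $\det S=\alpha\bar\alpha-\beta\bar\beta\equiv1$, and $\det S\neq0$. ∎

## 3. Rescaling

Write $F_c=g_c^p$. This is a polynomial in $z$ whose coefficients depend smoothly on $c$. The next lemma rests on the fact that relative errors of size $o(1/k)$ remain negligible after $k$ steps.

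**Lemma 2.** *Suppose that, as $k\to\infty$,*
$$c_k-c_0=o(1/k),\qquad y_k\to a,\qquad \lambda^k\big(F_{c_k}(y_k)-y_k\big)\to(\lambda-1)w .$$
*Then $F_{c_k}^k(y_k)\to\phi(w)$.*

*Proof.* Let $\psi$ be the local inverse of $\phi$ with $\psi(a)=0$. Fix a small closed disc $B$ centered at $0$. For large $k$, the map $G_k=\psi\circ F_{c_k}\circ\phi$ is holomorphic near $B$. Since $\psi(F_{c_0}(\phi(x)))=\lambda x$, we have, uniformly on $B$,
$$G_k(x)=\lambda x+o(1/k),\qquad G_k'(x)=\lambda+o(1/k).$$
By Rouché's theorem, $G_k$ has a fixed point $\xi_k\in B$, and $\xi_k\to0$. Integrating $G_k'$ along a segment gives
$$G_k(x)-\xi_k=\big(\lambda+o(1/k)\big)(x-\xi_k)\qquad\text{uniformly for }x\in B. \tag{3}$$

Let $x_k=\psi(y_k)$, so that $x_k\to0$. Since $\psi'(a)=1$, the hypothesis gives $\lambda^k(G_k(x_k)-x_k)\to(\lambda-1)w$. By (3), $G_k(x_k)-x_k=(\lambda-1+o(1))(x_k-\xi_k)$. Hence $\lambda^k(x_k-\xi_k)\to w$.

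Fix $m\geq 0$ such that $\lambda^{-m}w$ is interior to $B$. Suppose that $j\le k-m$ and that $G_k^i(x_k)\in B$ for all $i<j$. Applying (3) $j$ times gives
$$G_k^j(x_k)=\xi_k+(1+o(1))\,\lambda^j(x_k-\xi_k)=\lambda^{j-k}w+o(1),$$
with errors uniform in $j$. For large $k$ this point again lies in $B$. So, by induction, the formula holds up to $j=k-m$. Therefore
$$F_{c_k}^k(y_k)=F_{c_k}^m\big(\phi(G_k^{k-m}(x_k))\big)\longrightarrow F_{c_0}^m\big(\phi(\lambda^{-m}w)\big)=\phi(w).\qquad∎$$

## 4. Proof of the theorem

To each $w\in\mathbb C$ attach a parameter $\gamma_k(w)$ and a starting point $u_k(w)$:

* for (a), let $\gamma_k(w)=c_0$ and $u_k(w)=c_0+\rho_kw$;
* for (b), let $\gamma_k(w)=u_k(w)=c_0+h^{-1}(\rho_kw)$, which is defined by Lemma 1.

Since $K=J$, in both parts we must show that $[X_k]_r\to[X]_r$, where
$$X_k=\{w:u_k(w)\in K_{\gamma_k(w)}\},\qquad X=\phi^{-1}(K).$$

We first claim that for each $n\ge0$,
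$$\Phi_{k,n}(w):=g_{\gamma_k(w)}^{\,n+l+kp}(u_k(w))\longrightarrow g^n(\phi(w))\quad\text{locally uniformly as }k\to\infty. \tag{4}$$
It suffices to show that $\Phi_{k,n}(w_k)\to g^n(\phi(w))$ whenever $w_k\to w$. Put $c_k=\gamma_k(w_k)$ and $y_k=g_{c_k}^l(u_k(w_k))$. Then $c_k-c_0=O(|\lambda|^{-k})$, $y_k\to a$, and
$$F_{c_k}(y_k)-y_k=A(\lambda-1)\rho_kw_k+o(|\rho_k|).$$
In (a) this holds because $(g^{l+p}-g^l)'(c_0)=A(\lambda-1)$. In (b) it is (1). Lemma 2 gives $\Phi_{k,0}(w_k)\to\phi(w)$, and applying $g_{c_k}^n$ proves (4).

**(i) If $w_k\in X_k$ and $w_k\to w$ along a subsequence, then $w\in X$.**

Let $R=|c_0|+3$. If $|c-c_0|\le1$ and $|z|>R$, then $|g_c(z)|\ge2|z|$. So for such $c$, bounded orbits of $g_c$ stay in $\{|z|\le R\}$. Hence $|\Phi_{k,n}(w_k)|\le R$ for large $k$ in the subsequence. By (4), $|g^n(\phi(w))|\le R$ for every $n$, so $w\in X$.

**(ii) An open set $U$ that meets $X$ also meets $X_k$ for all large $k$.**

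The open set $\phi(U)$ meets $K$. By the Fact, there is an even $n$ such that the nonconstant entire function $g^n\circ\phi$ has a zero in $U$. On the boundary of a small closed disc in $U$ about this zero, $g^n\circ\phi$ has nonzero winding number around $0$. By (4), so does $\Phi_{k,n}$ for large $k$.

The continuous map $\Phi_{k,n}$ therefore has a zero $w$ in the disc. This means that the orbit of $u_k(w)$ under $g_{\gamma_k(w)}$ hits $0$. In (a), the orbit is then finite because the $g$-orbit of $0$ is finite. In (b), it is periodic because $0$ maps to $\gamma_k(w)=u_k(w)$. In both cases $w\in X_k$.

Properties (i) and (ii) pass to the sets $[X_k]_r$ and $[X]_r$, because all these sets contain the circle $|w|=r$. For nonempty compact subsets of a fixed closed disc, the two properties are equivalent to Hausdorff convergence. This proves the theorem. ∎

**Remark.** The case $n=0$ of (4) recovers Lemmas 1 and 10 of [K2]. In the holomorphic case it says that $\phi$ is both a dynamical and a parametric Zalcman function, which is [K2, Theorem 8].

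**Example.** Take $c_0=-2$ and $l=p=2$. Then $A=-16$ and $\lambda=16$. By (2), $D_3v=-15v+4v^*$ and $D_5v=-239v+68v^*$. Hence
$$h(v)=\frac{14v-4v^*}{15}.$$
For the Mandelbrot set this gives $q=2/3$, in agreement with the value $1/q=3/2$ in [K2]. For the tricorn it gives $h(x+iy)=\frac23x+\frac65iy$.

## 5. Higher degrees

This section is not needed above. Kawahira remarks that his theorems extend to $g_c(z)=(z^*)^d+c$ for $d\ge3$. Our proof extends too, and only Lemma 1 needs a change.

Step 1 holds with $N=d^{l+p}$, and (2) becomes $D_{n+1}v=v+d\,(z_n^{d-1}D_nv)^*$. In Step 2 we get $m\ge1$ and $z_{m+p}=\zeta z_m$, where $\zeta^d=1$ and $\zeta\ne1$. Then
$$E_{m+1}v=d\big(z_{m+p}^{d-1}(D_{m+p}-\zeta D_m)v\big)^*,\qquad E_{n+1}v=d\,(z_n^{d-1}E_nv)^*\quad(n>m).$$
So we need the invertibility of
$$\tfrac1d(D_{m+p}-\zeta D_m)v=(\theta+\alpha)v+\beta\bar v,\qquad\text{where }\theta=\frac{1-\zeta}{d}\text{ and }\alpha,\beta\in\mathcal O .$$

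Suppose the determinant $|\theta+\alpha|^2-|\beta|^2$ vanishes. Since $\bar\theta=-\bar\zeta\theta$, we obtain
$$(\theta+\alpha)(\theta-\zeta\bar\alpha)+\zeta\beta\bar\beta=0 .$$
This is a monic equation over $\mathcal O$, so $\theta$ is a nonzero algebraic integer. The product of its Galois conjugates is then a nonzero integer. But each conjugate has modulus at most $2/d<1$, a contradiction. ∎

Mandap [Ma] compares $1-\zeta$ with the degree in a similar way, using valuations, for holomorphic correspondences.

## Appendix: proof of the standard Fact

These are textbook arguments (see [Mi, §§4, 19]), and they hold in every degree.

Let $P=\{g^n(0):n\ge0\}$, a finite set with at least two points. Put $V=\mathbb C\setminus P$ and $W=g^{-1}(V)$. Then $W\subsetneq V$, because $g(P)\subset P$ and $g^{-1}(0)\cap P=\emptyset$. The map $g:W\to V$ is a holomorphic or antiholomorphic covering. By the Schwarz–Pick lemma, $g$ strictly expands the hyperbolic metric of $V$ at every point of $W$.

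Suppose $K$ has nonempty interior. Choose an interior point $x$ outside the countable set $\bigcup_n g^{-n}(P)$, so that its orbit stays in $W$. The iterates of $g$ are uniformly bounded near $x$. By Cauchy's estimate, their derivatives at $x$ are bounded.

It follows that the orbit of $x$ has no accumulation point in $W$. Indeed, on a compact neighborhood of such a point, the expansion is uniform and the hyperbolic and Euclidean metrics are comparable. Infinitely many visits would make the derivatives unbounded.

So the set $\omega$ of accumulation points lies in $g^{-1}(P)$. Since $g(\omega)=\omega$, it is the repelling cycle. But an orbit that converges to a repelling cycle must land on it, contrary to the choice of $x$. Hence $K=\partial K=J$.

Finally, suppose the even iterates of $g$ omit $0$ on an open disc $U$ that meets $K$. Then they also omit the points of $g^{-2}(0)$, which are nonzero. By Montel's theorem they form a normal family on $U$. They tend to $\infty$ on the nonempty open set $U\setminus K$, hence on all of $U$. This is impossible at a point of $K$. ∎
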